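\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Lozi}{\boldsymbol{\Lambda}}
\newcommand{\Per}{\boldsymbol{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Reverse order of periodic orbit creations in the Lozi family:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ou (2022) proved that orientation preserving Lozi maps with arbitrarily small Jacobian create certain periodic orbits in the order opposite to that of the tent family. We give a short, self-contained proof of the full theorem. It uses one linear recurrence and no geometry of the phase space.

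First, two elementary inequalities confine the relevant bifurcations to a neighborhood of the full tent map. Next, one derivative, computed at that map, shows that they form two analytic curves whose slopes have opposite signs and are bounded away from zero. Finally, the initial gap between the curves shrinks to zero as the periods grow, and so the curves cross exactly once.
\end{abstract}

\begin{description}
\item[Keywords:] Lozi maps, tent maps, forcing, symbolic dynamics, border collisions
\end{description}

\section{Introduction}

The order structure of an interval restricts which periodic orbits of a map can coexist. Sharkovsky's theorem \cite{Sa64} expresses this in terms of periods. For unimodal maps, kneading theory \cite{Gu79,CE80} expresses it in terms of itineraries, and thereby dictates the order in which a family acquires its periodic orbits. Maps of the plane need not respect this order. For the H\'enon family, crossings of bifurcation curves were studied by Holmes and Whitley \cite{HW84}.

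This paper concerns the Lozi family \cite{Lo78}, written as
\[
\Lozi_{a,b}(x,y)=(a-b-1-a|x|-by,\;x).
\]
At $b=0$ it reduces to the tent family $x\mapsto a-1-a|x|$, and we call the member with $(a,b)=(2,0)$ the full tent map. For $\overline b>0$, put
\[
P(\overline b)=\{(a,b);\ a>3b+1\text{ and }0\le b\le\overline b\}.
\]
Ou \cite{Ou22} showed that the one-dimensional order already fails in $P(\overline b)$, however small $\overline b$ is.

\begin{thm*}[The main theorem; Ou]
Given $\hat b\in(0,1)$, one can find $\overline b\in(0,\hat b)$ and analytic functions $l_2,l_3:[0,\overline b]\to(\sqrt2,4)$ with the following properties.
\begin{enumerate}
\item Let $n\in\{2,3\}$. On the part of $P(\overline b)$ where $a\ge l_n(b)$, the map $\Lozi_{a,b}$ has two periodic points of equal period which are analytic in $(a,b)$. They are born in a border collision on the curve $a=l_n(b)$, and cannot be continued to the side $a<l_n(b)$.
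\item $l_2(0)<l_3(0)$ and $l_2(\overline b)>l_3(\overline b)$.
\item The two curves meet exactly once, and they do so transversally.
\end{enumerate}
\end{thm*}

We prove this in the more precise form of Theorem \ref{thm:main}, which contains \cite[Theorem 7.1]{Ou22}, with the same itineraries and the same range of $a$. Ou's proof is the only earlier one known to us. It builds a renormalization model from stable manifolds, and uses invariant cones, a trapping region and inclination lemmas to obtain the curves. It then finds the reversed order by two-sided exponential estimates along a curve of homoclinic tangencies. These constructions have their own interest, but none of them is needed here. We use only the contraction principle, Cauchy's estimates, compactness and the implicit function theorem. The references below record the origin of ideas; no result is imported from them.

First, we obtain the formal orbit with a given itinerary as the bounded solution of a linear recurrence (Lemma \ref{lem:formal}). This is the contraction argument that Sterling and Meiss \cite{SM98} used for H\'enon maps. It produces a function $h$ which plays the role of the pruning function of Ishii \cite{Is97a}, who proved the corresponding regularity statement. The recent preprint \cite{PE26}, on a different problem, also describes formal Lozi orbits by this recurrence and decides the admissibility of one of them by a single sign.

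Second, we settle admissibility when $a$ is not close to $2$ (Lemma \ref{lem:away}). One estimate covers all the smaller values of $a$, down to $3b+1$.

Third, we differentiate $h$ at the full tent map (Lemma \ref{lem:tent}) and deduce that the bifurcation parameters form analytic curves (Proposition \ref{prop:curves}). Monotonicity in $a$ near the tent family was studied by Ishii \cite{Is97b}, and by Ishii and Sands \cite{IS98}, whose method of computing a derivative at $b=0$ and perturbing we follow. The zero set and the $b$-derivative in Lemma \ref{lem:tent} were found, in terms of the pruning function, by Yildiz \cite[Section 3]{Yi11} in a study of entropy. We recover them in a few lines from the recurrence.

Finally, we show that the curves cross. Ou also compares their slopes \cite[Corollary 6.7]{Ou22}, but uses the comparison only for uniqueness and transversality. We observe that a uniform comparison yields existence too: as the periods grow, the slopes stay apart while the gap at $b=0$ tends to zero (Lemma \ref{lem:gap}).

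\section{Symbolic dynamics and formal orbits}

Let $S=\{-1,+1\}$, whose elements we abbreviate to $-$ and $+$. The space $\Sigma=S^{\Z}$ is compact in the product topology, and carries the shift $(Ts)_k=s_{k+1}$. Let $\Omega=\{(a,b)\in\R^2;\ a>1+|b|\}$. For $s\in\Sigma$, consider the recurrence
\begin{equation}\label{eq:rec}
x_{k+1}+as_kx_k+bx_{k-1}=a-b-1\qquad(k\in\Z).
\end{equation}

\begin{lem}\label{lem:formal}
For $s\in\Sigma$ and $(a,b)\in\Omega$, the recurrence \eqref{eq:rec} has a unique bounded solution $(x_k)$. Each $x_k$ is analytic in $(a,b)$. The functions $x_k$, $\partial_ax_k$ and $\partial_bx_k$ are continuous on $\Sigma\times\Omega$, and at each point they are bounded in $k$. If $b\ge0$, then $|x_k|\le1$ for all $k$.
\end{lem}

\begin{proof}
The bounded solutions are the fixed points in $\ell^\infty(\Z)$ of the map
\[
\Phi(x)_k=\frac{s_k}{a}\,(a-b-1-x_{k+1}-bx_{k-1}).
\]
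Allow $a$ and $b$ to be complex, with $|a|>1+|b|$. Then $\Phi$ is a contraction with ratio $(1+|b|)/|a|$, so it has a unique fixed point $x$, which is real for real parameters. Moreover, $\Phi^j(0)_k\to x_k$ uniformly in $(s,k)$ and locally uniformly in $(a,b)$, and $x_k$ is bounded with the same uniformity. Each $\Phi^j(0)_k$ is holomorphic in $(a,b)$ and depends on finitely many symbols of $s$. Hence $x_k$ is holomorphic, and Cauchy's estimates give the assertions on the derivatives. If $(a,b)\in\Omega$ and $b\ge0$, then $a-b-1>0$, so $\Phi$ maps the closed unit ball into itself.
\end{proof}

We call $(x_k)$ the \emph{formal orbit} of $s$, and set
\[
h(s;a,b)=s_0x_0 .
\]
Uniqueness gives $h(T^ks;a,b)=s_kx_k$. The sequence $s$ is \emph{admissible} at $(a,b)$ if $s_kx_k\ge0$ for all $k$. In that case, \eqref{eq:rec} says that $\Lozi_{a,b}(x_k,x_{k-1})=(x_{k+1},x_k)$.

For a word $I=I_1\cdots I_p$, let $s$ be the $p$-periodic sequence with $s_1\cdots s_p=I$. Its formal orbit is $p$-periodic, again by uniqueness. Thus $(x_1,x_0)$ is the unique fixed point of $\Lozi_{I_p}\circ\dots\circ\Lozi_{I_1}$, where $\Lozi_\sigma(x,y)=(a-b-1-\sigma ax-by,x)$. As in \cite{Ou22}, we call it the \emph{formal $I$-periodic point}, and we call it admissible when $s$ is. A \emph{border collision} occurs when it is admissible and some $x_k$ is zero.

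For $\sigma\in S$, $m\ge5$ and $n\in\{2,3\}$, we denote by $\Per_{\sigma,m,n}$ the formal periodic point of the word
\[
\iota_{\sigma,m,n}=+\,(-)^{m-2}\,{+}\,{+}\,(-)^{n-2}\,\sigma ,
\]
which has length $m+n$. Its periodic sequence $s$ has two properties that can be read off directly:
\begin{equation}\label{eq:word}
s_{-1}=(-1)^n,\qquad\text{and}\qquad
s_{k+1}s_{k+2}s_{k+3}s_{k+4}=+(-)^3\iff (m+n)\mid k .
\end{equation}

\section{Admissibility away from the full tent map}

For large $a$ every sequence is admissible, whereas a long run of minus signs after a plus sign requires $a$ to be almost $2$ or larger.

\begin{lem}\label{lem:away}
Suppose that $b\ge0$, $a>3b+1$ and $s\in\Sigma$.
\begin{enumerate}
\item If $a>2+2b$, then $s_kx_k>0$ for all $k$.
\item If $s$ is admissible and $s_1\cdots s_{m-1}=+(-)^{m-2}$ with $m\ge5$, then $a\ge2-5b-\frac1{m-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
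All terms of the formal orbit lie in $[-1,1]$. So \eqref{eq:rec} gives $as_kx_k\ge a-2-2b$, which proves the first part.

If $s$ is admissible, then $x_{k+1}\le a-b-1-bx_{k-1}\le a-1$ for all $k$. Put $t_k=|x_k|/(a-1)$. Since $x_1\ge0$, we have $t_1\le1$. For $1\le k\le m-2$ we have $x_{k+1}\le0$, and therefore
\[
|x_{k+1}|=a|x_k|-(a-b-1)+bx_{k-1}\le a|x_k|-(a-1)+ab .
\]
Whenever $t_k\le1$, it follows that
\[
t_{k+1}\le t_k-\delta,\qquad\text{where }\delta=2-a-\frac{ab}{a-1}.
\]
If $\delta>0$, induction gives $0\le t_{m-1}\le1-(m-2)\delta$. So in any case $\delta\le\frac1{m-2}\le\frac13$. As $\frac{b}{a-1}<\frac13$, this implies $2-\frac43a<\frac13$, that is, $a>\frac54$. Hence $\frac a{a-1}<5$, and $2-a-5b\le\delta\le\frac1{m-2}$.
\end{proof}

\section{Admissibility near the full tent map}

\subsection{The derivative at the full tent map}

\begin{lem}\label{lem:tent}
At $(a,b)=(2,0)$ we have $h\ge0$, with equality if and only if $s_1s_2\cdots=+(-)^\infty$. In the case of equality,
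\[
\partial_ah=\frac12\qquad\text{and}\qquad\partial_bh=-\frac{s_{-1}}4 .
\]
\end{lem}

\begin{proof}
Here \eqref{eq:rec} reads $2s_kx_k=1-x_{k+1}$, so $s_kx_k\ge0$ and $x_{k+1}=1-2|x_k|$ for all $k$. If $x_0=0$, then
\begin{equation}\label{eq:crit}
x_{-1}=s_{-1}/2,\qquad x_0=0,\qquad x_1=1,\qquad x_k=-1\quad(k\ge2),
\end{equation}
and so $s_1s_2\cdots=+(-)^\infty$. Conversely, for such $s$ we have $x_{k+1}+1=2(x_k+1)$ for $k\ge2$. Boundedness forces $x_2=-1$, whence $x_1=1$ and $x_0=0$.

The differential of \eqref{eq:rec} with respect to the parameters, at $(2,0)$, is
\[
dx_{k+1}+2s_k\,dx_k=(1-|x_k|)\,da-(1+x_{k-1})\,db .
\]
Substitute \eqref{eq:crit}. For $k\ge3$ we get $dx_{k+1}=2\,dx_k$, so $dx_3=0$ by boundedness. The equations for $k=2,1,0$ then give, in turn,
\[
dx_2=db,\qquad dx_1=-db,\qquad 2\,dh=da-\frac{s_{-1}}2\,db .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:near}
There are $\epsilon\in(0,\frac14)$ and an integer $M\ge5$ such that the following hold for all $s\in\Sigma$, $|a-2|\le\epsilon$ and $|b|\le\epsilon$.
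\begin{enumerate}
\item If $s_1s_2s_3s_4\ne+(-)^3$, then $h>0$.
\item If $s_1\cdots s_{M-1}=+(-)^{M-2}$, then $\partial_ah>0$ and $-s_{-1}\,\partial_bh/\partial_ah>\frac14$.
\end{enumerate}
\end{cor}

\begin{proof}
Otherwise, one of the two statements has a sequence of counterexamples with $\epsilon\to0$ and $M\to\infty$. By compactness, a subsequence converges to some $(s;2,0)$. The values of $h$, $\partial_ah$ and $\partial_bh$ converge along it by Lemma \ref{lem:formal}. For the first statement, the limit has $s_1s_2s_3s_4\ne+(-)^3$, so $h>0$ there by Lemma \ref{lem:tent}. For the second, the limit has $s_1s_2\cdots=+(-)^\infty$, so $\partial_ah$ and $-s_{-1}\partial_bh/\partial_ah$ both equal $\frac12$ there. Either case is a contradiction.
\end{proof}

\subsection{The curves of border collisions}

From now on, fix $\epsilon$ and $M$ as in Corollary \ref{cor:near}. Increase $M$ so that $\frac1{M-2}<\frac\epsilon2$, and put $b_0=\frac{\epsilon}{10}$.

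\begin{prop}\label{prop:curves}
For $m\ge M$ and $n\in\{2,3\}$, there is an analytic function $l_{m,n}:[0,b_0]\to(2-\epsilon,2+\epsilon)$ with $(-1)^n\,l_{m,n}'>\frac14$ such that the following hold for $\sigma\in S$ and $(a,b)\in P(b_0)$.
\begin{enumerate}
\item If $a>l_{m,n}(b)$, then $\Per_{\sigma,m,n}$ is admissible and no term $x_k$ of its formal orbit is zero.
\item If $a=l_{m,n}(b)$, then $\Per_{-,m,n}$ and $\Per_{+,m,n}$ are admissible and equal, and $x_k=0$ exactly when $(m+n)\mid k$.
\item If $a<l_{m,n}(b)$, then $\Per_{\sigma,m,n}$ fails to be admissible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s$ be the periodic sequence of $\iota_{\sigma,m,n}$, and let $b\in[0,b_0]$. Our choice of constants gives
\[
3b+1<2-\epsilon<2-5b-\tfrac1{m-2}\qquad\text{and}\qquad2+2b<2+\epsilon .
\]
By Lemma \ref{lem:away}, $s$ is not admissible for $3b+1<a\le2-\epsilon$, and all $s_kx_k$ are positive for $a\ge2+\epsilon$. For $|a-2|\le\epsilon$, we use \eqref{eq:word} and apply Corollary \ref{cor:near}(1) to $T^ks$, which yields
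\begin{equation}\label{eq:signs}
s_kx_k>0\qquad\text{whenever }(m+n)\nmid k .
\end{equation}
So, on this interval, $s$ is admissible if and only if $h(s;a,b)\ge0$. In particular,
\[
h(s;2-\epsilon,b)<0<h(s;2+\epsilon,b).
\]
By Corollary \ref{cor:near}(2), $\partial_ah>0$ on the interval, so $h$ has exactly one zero $a=l_{m,n}(b)$ in it. By the implicit function theorem, $l_{m,n}$ is analytic and
\[
(-1)^n\,l_{m,n}'=-s_{-1}\,\partial_bh/\partial_ah>\tfrac14 .
\]

It remains to see that the zero does not depend on $\sigma$. This symbol enters \eqref{eq:rec} only through the terms $as_kx_k$ with $(m+n)\mid k$, and these vanish when $h=0$. Thus, at a zero of $h$, the formal orbit for $\sigma$ is also the formal orbit for $-\sigma$. The two zeros therefore agree, and $\Per_{-,m,n}=\Per_{+,m,n}$ there.
\end{proof}

\section{The reversal of the order}

We compare the two curves on the line $b=0$, and then let their slopes do the rest.

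\begin{lem}\label{lem:gap}
For $m\ge M$, we have $0<l_{m,3}(0)-l_{m,2}(0)\le\frac1{m-2}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:away} and Proposition \ref{prop:curves}(2), both $l_{m,2}(0)$ and $l_{m,3}(0)$ lie in $[2-\frac1{m-2},2]$. This gives the upper bound.

Take $b=0$ and $a=l_{m,2}(0)$. Let $(x_k)$ and $(y_k)$ be the formal orbits of $\iota_{+,m,2}$ and $\iota_{+,m,3}$, so that $x_0=x_{m+2}=0$. The two periodic sequences have the same symbols $s_0,\dots,s_{m+1}$, exactly four of which are $+$. By \eqref{eq:rec}, $y_{k+1}-x_{k+1}=-as_k(y_k-x_k)$ for $0\le k\le m+1$. Hence
\[
y_{m+2}=a^{m+2}y_0 .
\]
The symbol of $\iota_{+,m,3}$ in position $m+2$ is $-$, so $y_{m+2}<0$ by \eqref{eq:signs}. Thus $y_0<0$, although $s_0=+$. This means that $\Per_{+,m,3}$ is not admissible, and so $a<l_{m,3}(0)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\overline b\in(0,b_0]$, and let $m\ge\max\{M,\,2+2/\overline b\}$ be an integer. Then the analytic functions $l_{m,2},l_{m,3}:[0,\overline b]\to(\frac74,\frac94)$ have the following properties.
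\begin{enumerate}
\item Let $(a,b)\in P(\overline b)$, $\sigma\in S$ and $n\in\{2,3\}$. The point $\Per_{\sigma,m,n}$ is admissible exactly when $a\ge l_{m,n}(b)$, and undergoes a border collision exactly when $a=l_{m,n}(b)$.
\item $l_{m,2}(0)<l_{m,3}(0)$ and $l_{m,2}(\overline b)>l_{m,3}(\overline b)$.
\item The two curves meet exactly once, and they do so transversally.
\end{enumerate}
\end{thm}

\begin{proof}
The first property is part of Proposition \ref{prop:curves}. Let $g=l_{m,2}-l_{m,3}$. The same proposition gives $g'>\frac12$, and Lemma \ref{lem:gap} gives $-\frac1{m-2}\le g(0)<0$. Therefore
\[
g(\overline b)>\frac{\overline b}2-\frac1{m-2}\ge0 .
\]
So $g$ has exactly one zero in $[0,\overline b]$, and $g'\ne0$ there.
\end{proof}

\begin{proof}[Proof of the main theorem]
Apply Theorem \ref{thm:main} with $\overline b=\min\{b_0,\hat b/2\}$, and put $l_n=l_{m,n}$. Only the first assertion needs comment. The points $\Per_{\pm,m,n}$ are analytic in $(a,b)$ by Lemma \ref{lem:formal}, and they are periodic points of $\Lozi_{a,b}$ for $a\ge l_n(b)$. On the curve they coincide, and their least period is $m+n$ by Proposition \ref{prop:curves}(2). For $a>l_n(b)$, each $x_k$ is nonzero and has the sign $s_k$. So the least period is again $m+n$, by \eqref{eq:word}, and the two orbits are distinct because they have different numbers of points in $\{x>0\}$.

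Lastly, take a parameter close to a point of the curve, and a fixed point of $\Lozi_{a,b}^{m+n}$ close to the colliding point. By continuity, its orbit keeps the strict signs \eqref{eq:signs}. It is therefore an admissible $\Per_{-,m,n}$ or $\Per_{+,m,n}$, which forces $a\ge l_n(b)$. Hence there is no continuation to the side $a<l_n(b)$.
\end{proof}

\end{document}
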